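\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\newcommand{\bg}{\mathbf g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathscr H}
\newcommand{\scri}{\mathscr I}
\newcommand{\tho}{\text{\th}}
\newcommand{\tl}{\mathsf l}
\newcommand{\tn}{\mathsf n}
\newcommand{\tm}{\mathsf m}
\newcommand{\tL}{\mathsf L}
\newcommand{\tN}{\mathsf N}
\newcommand{\tM}{\mathsf M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
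\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sobolev-class hyperboloidal data and peeling]{Sobolev-class hyperboloidal initial data,\\ null infinity, and peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vacuum Einstein evolution of asymptotically hyperbolic initial data, of any size, that are smooth in the interior but rough in all directions at conformal infinity. The development has a piece of null infinity, and later hyperboloidal slices inherit every weighted $L^p$ decay rate of the Weyl tensor below the peeling rate. Consequently the classes with $W^{m,p}$ compactification, $m=1,2,3$, in which Allen, Lee, and Maxwell solved the Yamabe problem, are preserved by the evolution, subject to natural boundary conditions when $m\ge2$.

At the endpoint we find the exact threshold for Sachs peeling. A modulus of continuity for the rescaled Weyl tensor of the data guarantees peeling if and only if it satisfies the Dini condition.
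\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hyperboloidal Cauchy problem prescribes a solution $(g,K)$ of the vacuum constraint equations
\[
\mathrm R[g]-|K|^2+(\tr K)^2=0,\qquad \operatorname{div}K=d\tr K
\]
on an asymptotically hyperbolic $3$-manifold, and asks for the behavior of the development near future null infinity. Friedrich \cite{F83,F86} proved that data with a sufficiently smooth conformal compactification develop a conformal boundary. Along it the Weyl tensor has the Sachs peeling behavior $\Psi_j=O(r^{j-5})$. Solutions of the constraint equations are seldom that smooth \cite{AC,ACF}, and the status of peeling for less regular data is a long-standing question; see \cite{F18}.

On the elliptic side, there are now good classes of rough data. Allen, Isenberg, Lee, and Stavrov Allen \cite{AILS} constructed data with $C^{0,1}$ and $C^{1,1}$ compactifications. Allen, Lee, and Maxwell \cite{ALM} introduced fortified Sobolev spaces, in which a compactified metric has $m$ derivatives in $L^p$ up to the boundary and each further derivative costs a power of the distance to the boundary. They solved the Yamabe problem in these spaces for $m\le 3$, the sharp range in dimension three. Their stated motivation includes the evolution problem and the questions raised in \cite{F18}. For that purpose one needs to know whether such data develop a null infinity, and whether the evolution stays in the class.

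Previous studies of null infinity rely on derivatives along the boundary. Chru\'sciel and Lengard obtained conformal completions for data in weighted Sobolev spaces in which transverse derivatives may blow up but tangential ones may not; see \cite{Chr}, and \cite{CL} for semilinear equations. Klainerman and Nicol\`o \cite{KN} proved peeling estimates for asymptotically flat data. Recently Luk, Oh, and Warnick \cite{LOW} proved almost sharp peeling near Minkowski space, and explained how to propagate sharp peeling from spacelike-characteristic data. Both works commute the equations with angular derivatives. For linear waves, Mason and Nicolas \cite{MN} characterized peeling in terms of Sobolev norms. Wang and Yuan \cite{WY} proved future stability for small perturbations of the hyperboloid in unweighted Sobolev spaces of hyperbolic space, without constructing a conformal boundary.

In the classes of \cite{AILS,ALM}, tangential derivatives are as singular as transverse ones. This paper treats the evolution problem in that setting.

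\subsection*{Main results}
Let $\overline M$ be a smooth compact $3$-manifold with boundary, with interior $M$ and smooth defining function $\rho$. All fields are smooth on $M$. Below, $\partial$ denotes derivatives in coordinates that are smooth up to the boundary, and a tensor field belongs to a space of functions if its components in such coordinates do.

A \Defn{modulus} is a continuous, concave, increasing function $\omega$ with $\omega(0)=0$. It is \Defn{Dini} if $\int_0^1\omega(\rho)\,d\rho/\rho<\infty$. We write $f\in\cC^\omega$ if $f$ has modulus of continuity $C\omega$ on $\overline M$ and
\[
|\partial^If|\le C_I\,\omega(\rho)\rho^{-|I|}\qquad\text{for }|I|\ge1 .
\]
For $\omega=\rho^\alpha$, $0<\alpha<1$, we write $\cC^\alpha$. Vacuum data $(g,K)$ are \Defn{$\alpha$-hyperboloidal} if $\bar g=\rho^2g$ is a metric on $\overline M$ of class $\cC^\alpha$, if $\rho^2K\in\cC^\alpha$, and if
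\[
\rho^2K=\bar g\quad\text{and}\quad|d\rho|_{\bar g}=1\qquad\text{along }\partial M .
\]
The model is the unit hyperboloid in Minkowski space, where $K=g$. We assume neither smallness nor constant mean curvature.

On the initial slice, the Weyl tensor $W=(E,B)$ of the development is
\[
E=\Ric[g]+(\tr K)K-K\circ K,\qquad B=\curl K,
\]
where the curl is symmetrized. For $1\le p\le\infty$ we write $W\in\cV^\delta_p$ if
\[
\rho^{-\delta+2/p}\,|\nabla^jW|_g\in L^p(M,dV_g)\qquad\text{for all }j\ge0 .
\]
Equivalently, $\rho^{-\delta}|\nabla^jW|_g\in L^p(d\theta\,d\rho/\rho)$, where $\theta\in\partial M$ is the collar coordinate. In the notation of \cite{ALM}, $\cV^\delta_p=H^{\infty,p}_{\delta-2/p}$ and $\cV_\infty^\delta=C^\infty_\delta$. All $\alpha$-hyperboloidal data have $W,\,K-g\in\cV^\alpha_\infty$. Data that are regular in Friedrich's sense have $W\in\cV^3_\infty$.

Let $\bg$ be the metric of the maximal globally hyperbolic development \cite{CBG}. Consider the future outgoing null geodesics normal to the level sets of $\rho$, which we call \Defn{rays}. Label each ray by its initial point $(\rho,\theta)=(s,\theta)$. Let $r$ be the affine parameter with $\partial_r=-\operatorname{grad}_{\bg}s$ and $r=1$ on $M$, and set $x=1/r$.

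\begin{theorem}[Persistence Theorem]\label{thm:main}
Let $(g,K)$ be $\alpha$-hyperboloidal vacuum data. There is $s_0>0$ with the following properties.
\begin{enumerate}
\item The rays with $0<s<s_0$ are future complete, and $(s,\theta,x)$ are coordinates on their union. The metric $\bar\bg=x^2\bg$ extends to $\scri=\{x=0\}\cong(0,s_0)\times\partial M$ as a Lorentzian metric, locally of class $\cC^\alpha$, for which $\scri$ is null.
\item For each $c\in(0,s_0)$ there is a spacelike hypersurface $\Sigma_c\cong M$, given near $\scri$ by $s=c+x/2$, whose induced data are $\alpha$-hyperboloidal with defining function $x$.
\item If $W\in\cV^\delta_p$ on $M$ for some $1\le p\le\infty$ and $0<\delta<3$, then $W\in\cV^\delta_p$ on every $\Sigma_c$.
\end{enumerate}
\end{theorem}

The lifespan $s_0$ does not depend on $p$ or $\delta$, and the same $s_0$ serves in the next two theorems.

For $1<p<\infty$, let $\sH^{p;m}$ be the space of $f$ with $(\rho\partial)^If\in W^{m,p}(\overline M)$ for all $I$. This is the fortified space $\sH^{\infty,p;m}$ of \cite{ALM}. When $m>3/p$, we say that hyperboloidal data are \Defn{of class $\sH^{p;m}$} if $\rho^2g,\rho^2K\in\sH^{p;m}$. For $m\ge2$ the \Defn{shear-free condition} of \cite{AC,AILS} makes sense:
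\begin{equation}\label{eq:shear}
S:=\big[\Hess_{\bar g}\rho+\rho(K-g)\big]^\circ=0\qquad\text{along }\partial M,
\end{equation}
where $\circ$ denotes the trace-free part. Data of class $\sH^{p;1}$ are always called \Defn{compatible}. Data of class $\sH^{p;2}$ are compatible if they are shear-free. Data of class $\sH^{p;3}$ are compatible if they are shear-free and $E,B$ vanish along $\partial M$.

\begin{theorem}[Sobolev Theorem]\label{thm:sobolev}
Let $m\in\{1,2,3\}$ and $1<p<\infty$, with $m>3/p$. If the data on $M$ are compatible of class $\sH^{p;m}$, then so are the data on every $\Sigma_c$.
\end{theorem}

This is the same range of $m$ and $p$ as in the Yamabe theorem of \cite{ALM}, whose solutions are vacuum data with $K=g$. For $m=1$ the theorem needs no boundary condition. For $m=p=2$ it says that shear-free data with an $H^2$ compactification keep that regularity. It is perhaps surprising that $p\ne2$ is allowed, since hyperbolic equations do not preserve $W^{m,p}$ in the interior.

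The rate $\delta=3$ is the peeling rate: $W\in\cV^3_\infty$ implies that the \Defn{rescaled Weyl tensor} $(\rho^{-1}E,\rho^{-1}B)$ is bounded on $\overline M$. Let $\hat\Psi_j$ be the Weyl scalars in a null tetrad that is parallel along the rays and has first vector $\partial_r$.

\begin{theorem}[Peeling Theorem]\label{thm:peel}
Let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose $\omega$ is Dini. If $\alpha$-hyperboloidal vacuum data have $\rho^{-1}E,\rho^{-1}B\in\cC^\omega$, then $r^{5-j}\hat\Psi_j$ converges as $r\to\infty$, locally uniformly in $(s,\theta)$, for $j=0,\dots,4$. Thus $x^{-1}$ times the Weyl tensor of $\bar\bg$ extends continuously to $\scri$.
\item Suppose $\omega$ is not Dini. There are $\alpha$-hyperboloidal vacuum data on the ball, with $K=g$, $B=0$, and $\rho^{-1}E\in\cC^\omega$, such that $r^5|\hat\Psi_0|\to\infty$ along some ray with $s<s_0$.
\end{enumerate}
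\end{theorem}

So H\"older continuity of the rescaled Weyl tensor is enough for peeling, with no derivative at the boundary. Continuity is not enough, because gravitational waves can focus at null infinity.

We note what is not claimed. We assume bounds on weighted derivatives of all orders and do not count how many are used. We do not prove continuous dependence on the data, and our bounds for the metric on $\Sigma_c$ are not uniform as $c\to0$.

\subsection*{Organization}
Section \ref{sec:data} relates the Sobolev classes to decay of $W$ and constructs coordinates near infinity. In \S\ref{sec:gauss} we build the development in Gaussian coordinates, in which it is close to the Milne universe. The energy method there comes from \cite{AM,WY}; we localize it with an exponential weight. Section \ref{sec:rays} studies transport along rays, using the edge-b vector fields of Hintz and Vasy \cite{HV}.

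The main estimate is in \S\ref{sec:decay}. As in \cite{NU,LOW}, a wave equation for $\Psi_0$ controls everything else by transport. We solve that equation with Kirchhoff's formula. In suitable coordinates it acts on the angular variables by averaging over circles, and so requires no angular regularity. Theorems \ref{thm:main} and \ref{thm:sobolev} are proved in \S\ref{sec:boundary}, and Theorem \ref{thm:peel} in \S\ref{sec:peeling}.

\section{Initial data and coordinates near infinity}\label{sec:data}

We use the following properties of fortified spaces; see \cite[\S4 and Theorem 7.1]{ALM}. Differentiation maps $\sH^{p;m}$ to $\sH^{p;m-1}$, and multiplication by $\rho$ maps back. For $m\ge1$, a function $f\in\sH^{p;m}$ vanishes along $\partial M$ if and only if $f/\rho\in\sH^{p;m-1}$. If $m>3/p$, then $\sH^{p;m}$ is an algebra closed under smooth functions, and it lies in $\cC^\alpha$ for $\alpha<\min(1,m-3/p)$. Finally, Sobolev multiplication and the Leibniz rule give $\sH^{p;i}\cdot\sH^{p;j}\subset\sH^{p;k}$ when $0\le k\le\min(i,j)$ and $i+j-k>3/p$.

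\begin{lemma}\label{lem:compat}
Data of class $\sH^{p;m}$, $m\in\{1,2,3\}$, are compatible if and only if $W\in\cV^{m-1/p}_p$.
\end{lemma}

\begin{proof}
Set $A=\rho(K-g)\in\sH^{p;m-1}$. The Hamiltonian constraint makes $E$ trace-free, and the conformal transformation laws give
\[
E=\rho^{-1}S+\big[\Ric[\bar g]+(\tr_{\bar g}A)A-A\circ A\big]^\circ,\qquad B=\curl_{\bar g}A^\circ,
\]
with $S\in\sH^{p;m-1}$ as in \eqref{eq:shear}. Since $|E|_g=\rho^2|E|_{\bar g}$, the condition $W\in\cV_p^{m-1/p}$ means $\rho^{2-m}(E,B)\in\sH^{p;0}$. For $m=1$ this always holds, because $\rho A$ and $\rho\,\partial\bar g$ are bounded along with their $\rho\partial$ derivatives. For $m\ge2$, both $B$ and the bracket lie in $\sH^{p;m-2}$. Hence $E\in\sH^{p;0}$ exactly when $S$ vanishes along $\partial M$, and then $E\in\sH^{p;m-2}$. This settles $m=2$. For $m=3$, apply the trace criterion again, to $E,B\in\sH^{p;1}$.
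\end{proof}

Let $\breve g=y^{-2}(dy^2+|dz|^2)$ be the hyperbolic metric on $\{y>0,\ z\in\mathbb R^2\}$.

\begin{lemma}\label{lem:chart}
Suppose $(g,K)$ is $\alpha$-hyperboloidal. Near each boundary point there are coordinates $(y,z)$ centered at that point, with first derivatives in $\cC^\alpha$, such that $y/\rho\in\cC^\alpha$ is positive and $g-\breve g\in\cV^\alpha_\infty$.
\end{lemma}

\begin{proof}
The metric $\gamma$ induced by $\bar g$ on $\partial M$ is $C^{0,\alpha}$. It therefore has $C^{1,\alpha}$ isothermal coordinates $z$ \cite{Chern}, with $|dz|^2=\lambda^2\gamma$ and $0<\lambda\in C^{0,\alpha}$. Along $\partial M$ prescribe $y=0$, $dy=\lambda\,d\rho$, and $dz(\operatorname{grad}_{\bar g}\rho)=0$. The Whitney extension \cite[Chapter VI]{Stein} of this $1$-jet is smooth on $M$ and has first derivatives in $\cC^\alpha$. Since $dy-(y/\rho)\,d\rho=O(\rho^\alpha)$, the identity $\rho\,d(y/\rho)=dy-(y/\rho)\,d\rho$ gives $y/\rho\in\cC^\alpha$ by induction on the number of derivatives. Finally, $(\rho/y)^2(dy^2+|dz|^2)-\bar g$ lies in $\cC^\alpha$ and vanishes along $\partial M$.
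\end{proof}

These coordinates need not be smooth at $\partial M$. We use them only to estimate curvature. The spaces $\cV^\delta_p$ can be computed in them, with $y$ in place of $\rho$.

\section{The development near infinity}\label{sec:gauss}

In Gaussian coordinates, with proper time $e^t-1$ from $M$, write
\[
\bg=e^{2t}\big(-dt^2+h(t)\big),\qquad k=\tfrac12\partial_th .
\]
Then $h(0)=g$ and $k(0)=K-g$. Let $E,B$ be the electric and magnetic parts of the Weyl tensor on the slices of constant $t$, as covariant tensors. In this section, norms and derivatives are those of $h$. The Riccati, Bianchi, and Gauss equations read (cf.\ \cite{AM,WY})
\begin{equation}\label{eq:evol}
\begin{gathered}
\partial_tk=-k-E+k*k,\\
\partial_tE=-E+\curl B+k*E,\qquad\partial_tB=-B-\curl E+k*B,\\
\Ric[h]=-2h+E-k-(\tr k)h+k*k,
\end{gathered}
\end{equation}
where $*$ denotes a sum of contractions. Let $\hat\rho=\rho\exp(-\rho^{\alpha/2})$ and $\cD=\{t\ge0,\ \hat\rho e^t\le a\}$.

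\begin{proposition}\label{prop:gauss}
For small $a>0$, the Gaussian coordinates exist on $\cD$, and the lateral boundary $\{\hat\rho e^t=a\}$ is spacelike. The tensors $h-g$, $k$, $W$, and all their space and time derivatives, are $O(\rho^\alpha)$ on $\cD$.
\end{proposition}

\begin{proof}
Fix $\mu$ with $\max(\alpha,1-\alpha)<\mu<1$, and fix $0<\gamma<1-\mu$. Let $\epsilon>0$ be small. Let $d$ be the $g$-distance within the collar $\{\hat\rho\le a\}$, and for a point $P$ put $w=e^{-2\mu d(P,\cdot)}$.

\emph{The weight.} We claim that
\begin{equation}\label{eq:weight}
\int w\rho^{2\alpha}\,dV_g\lesssim\rho(P)^{2\alpha}.
\end{equation}
For small $a$ we have $|d\log\rho|_g\le1+\epsilon$. Consider a curve of length $R$ from $(\rho,\theta)$ to $(\rho',\theta')$. At arclength $\sigma$ the defining function is at most $\min(\rho e^{(1+\epsilon)\sigma},\rho'e^{(1+\epsilon)(R-\sigma)})$. So the $\bar g$-length of the curve is $\lesssim(\rho\rho'e^{(1+\epsilon)R})^{1/2}$, and
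\[
e^{(1+\epsilon)d}\gtrsim\frac{\rho^2+\rho'^2+|\theta-\theta'|^2}{\rho\rho'} .
\]
Put $\mu'=\mu/(1+\epsilon)$. After integrating in $\theta'$, the left side of \eqref{eq:weight} is bounded by a multiple of
\[
\rho^{2\mu'}\int_0^\infty\rho'^{\,2\mu'+2\alpha-3}(\rho+\rho')^{2-4\mu'}\,d\rho'=C\rho^{2\alpha}.
\]
The integral converges because $\mu'>\max(\alpha,1-\alpha)$.

\emph{Energy estimates.} Suppose that on $\cD\cap\{t\le t_1\}$ the solution exists with bounded derivatives, the lateral boundary is spacelike, and
\begin{equation}\label{eq:boot}
|h-g|_g+\sum_{j\le2}|\nabla^j(k,W)|\le\epsilon .
\end{equation}
Commuting \eqref{eq:evol} with $\nabla^j$ gives
\begin{align*}
\partial_t\nabla^j(E,B)&=-\nabla^j(E,B)+(\curl\nabla^jB,-\curl\nabla^jE)+O\Big(\sum_{i<j}|\nabla^iW|\Big)+Q_j,\\
\partial_t\nabla^jk&=-\nabla^jk-\nabla^jE+Q_j .
\end{align*}
Here $\curl$ acts on the last two indices. Each $Q_j$ is a sum of products of at least two factors $\nabla^i(k,W)$, with at most $j$ derivatives in all. No derivative is lost, since the curvature of $h$ is algebraic in $k$ and $E$. For small $\eta=\eta(N)$ set
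\[
\mathcal E_N(t)=\int_{\hat\rho e^t\le a}w\sum_{j\le N}\eta^j\big(|\nabla^jW|^2+\eta|\nabla^jk|^2\big)\,dV_h .
\]
The curl terms contribute the divergence of a vector field whose length is at most the energy density. So the lateral boundary term has a favorable sign, and the derivative of $w$ contributes at most $2\mu(1+C\epsilon)\mathcal E_N$. The linear couplings contribute $O(\eta^{1/2})\mathcal E_N$. For $N=4$, every factor but one in a term of $Q_j$ is controlled by \eqref{eq:boot}. Choosing $\eta$ and then $\epsilon$ small, we get
\[
\mathcal E_4'\le-2\gamma\,\mathcal E_4 .
\]
To justify the computation, first multiply $w$ by $(1-(d+2t)/R)_+$. This factor has compact support and does not increase along causal curves. Then let $R\to\infty$.

By \eqref{eq:weight}, $\mathcal E_4(0)\lesssim\rho(P)^{2\alpha}$. Apply Kato's inequality and the Sobolev inequality on the part of the unit ball about $P$ that lies in the slice, which satisfies a uniform cone condition. This gives
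\begin{equation}\label{eq:ptwise}
|\nabla^j(k,W)|\lesssim\rho^\alpha e^{-\gamma t}
\end{equation}
for $j\le2$, and hence $|h-g|\lesssim\rho^\alpha$. For small $a$ this improves \eqref{eq:boot}. It also gives
\[
|d\log\hat\rho|_h\le(1+C\rho^\alpha)\big(1-\tfrac\alpha2\rho^{\alpha/2}\big)<1,
\]
so the lateral boundary remains spacelike.

For $N\ge5$, every factor but one in a term of $Q_j$ has at most $N/2$ derivatives, hence at most $N-3$. By induction these factors obey \eqref{eq:ptwise}. Thus $\mathcal E_N'\le(-2\gamma+C_Ne^{-\gamma t})\mathcal E_N$, and \eqref{eq:ptwise} holds for all $j$. Integrating $\partial_t\nabla=\nabla k*$ in time gives the same bounds for the connection of $g$. Time derivatives follow from \eqref{eq:evol}.

\emph{Continuation.} All these bounds are independent of $t_1$. Apply the local existence theorem in harmonic coordinates on unit balls, and return to Gaussian coordinates. This extends the solution by a fixed time. Any smooth extension of the data across the lateral boundary may be used here, since it does not affect the domain of dependence. A continuity argument completes the proof.
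\end{proof}

\section{Transport along outgoing null geodesics}\label{sec:rays}

We work in one of finitely many charts from Lemma \ref{lem:chart}. Set
\[
u=ye^t,\qquad v=ye^{-t},\qquad\cU=\{t\ge0,\ u\le a,\ |z|\le a\}.
\]
The model metric is flat:
\begin{equation}\label{eq:model}
\bg_0=e^{2t}(-dt^2+\breve g)=v^{-2}\big(du\,dv+|dz|^2\big).
\end{equation}
Its null infinity is $\{v=0\}$, and the initial slice is $\{u=v\}$. Our vector fields are
\[
Z_0=\partial_t,\qquad Z_1=y\partial_{z^1},\qquad Z_2=y\partial_{z^2},\qquad Z_3=y\partial_y .
\]
From now on, $O(y^\alpha)$ and $O(1)$ denote smooth functions that obey the indicated bound \emph{together with all their $Z$-derivatives}. By Proposition \ref{prop:gauss}, $h=\breve g+O(y^\alpha)$ in this frame.

Each lemma below may replace $a$ by $a/C$, with $C$ independent of $p$, of the weights, and of the number of derivatives. The number of such replacements will be bounded in terms of $\alpha$.

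\subsection{The rays}
Parametrize the rays by $t$. Their tangent is then $\ell=\partial_t+\nu$ with $|\nu|_h=1$, and $\nu=-\operatorname{grad}\rho/|d\rho|$ at $t=0$.

\begin{lemma}\label{lem:rays}
For small $a$ the rays foliate $\cD$, and $\nu=-Z_3+O(y^\alpha)$ on $\cU$. Along a ray, $u$ and $z$ converge, with
\begin{equation}\label{eq:drift}
|\log(u/u_\infty)|\lesssim y^\alpha,\qquad|z-z_\infty|\lesssim y^{1+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Orthonormalize $Z_1,Z_2,Z_3$ to $e_1,e_2,e_3$, and write $\nu=\xi^1e_1+\xi^2e_2-(1-|\xi|^2)^{1/2}e_3$. At $t=0$ we have $\xi=O(y^\alpha)$, since $y/\rho\in\cC^\alpha$. Along geodesics of $\breve g$ the ratio $\xi/y$ is constant. So for $|\xi|<1/2$ the geodesic equation has the form
\[
\ell\xi=-(1-|\xi|^2)^{1/2}\xi+R(\xi),
\]
where $R=O(y^\alpha)$ depends smoothly on $\xi$. This is a quasilinear transport equation whose characteristics exit through the lateral boundary. Its solution persists while $|\xi|<1/2$ and the first derivatives stay bounded.

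Along a characteristic, $\ell\log y=-(1-|\xi|^2)^{1/2}+O(y^\alpha)$. Since $\alpha<1$, the quantity $y^{-\alpha}|\xi|$ stays bounded. The field $\ell_0=\partial_t-y\partial_y$ satisfies
\begin{equation}\label{eq:comm}
[\ell_0,Z_1]=-Z_1,\qquad[\ell_0,Z_2]=-Z_2,\qquad[\ell_0,Z_0]=[\ell_0,Z_3]=0 .
\end{equation}
Hence $V=(Z_1\xi,Z_2\xi,Z_3\xi)$ satisfies
\[
\big|\ell V+(1+D)V\big|\lesssim y^\alpha(1+|V|)+|V|^2,\qquad D=\operatorname{diag}(1,1,0).
\]
For small $a$, it follows that $y^{-\alpha}|V|$ stays bounded. Higher spatial derivatives satisfy linear equations with at least the same damping, and are $\lesssim y^\alpha$ by induction. Time derivatives follow from the equation. Finally, integrate $\ell\log u=O(y^\alpha)$ and $\ell z=y\,O(y^\alpha)$.
\end{proof}

In particular, there is $s_0>0$ such that the rays with $s<s_0$ stay in the union of the regions $\cU$ for all time. Along them $u\approx s$.

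\subsection{Weighted spaces}
Extend a function $f$ on $\cU$ by zero. Let $f^*(P)$ be the supremum of $|f|$ over the unit ball about $P$ for the metric $dt^2+\breve g$. On that ball $u$ and $v$ vary by bounded factors, and $z$ varies by about $y=\sqrt{uv}$. We write $f\in\cY^{\delta,\beta}_p$ if
\[
\sup_{u>0}\big\|u^{-\delta}(v/u)^{-\beta}(Z^If)^*\big\|_{L^p(dz\,dv/v)}<\infty\qquad\text{for all }I .
\]
A covering argument shows that the radius of the ball does not matter. Set $\cY^\beta_p=\cY_p^{\beta,\beta}$, for which the weight is $v^{-\beta}$. The spaces shrink as $\delta$ or $\beta$ increases. The following are immediate:
\begin{equation}\label{eq:Y}
\begin{gathered}
O(y^\alpha)\subset\cY_\infty^{\alpha,\alpha/2},\qquad\cY_\infty^{\delta,\beta}\cdot\cY_p^{\delta',\beta'}\subset\cY_p^{\delta+\delta',\beta+\beta'},\\
\cY_p^{\delta,\beta}\subset\cY_\infty^{\delta-2/p,\beta-1/p},\qquad\cY_\infty^{\delta,\beta}\subset\cY_p^{\delta,\beta'}\ \text{ for }\beta'<\beta .
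\end{gathered}
\end{equation}
The third holds because, at fixed $u$, a unit ball has $dz\,dv/v$-measure about $uv$. On the initial slice, local Sobolev embedding shows that $f\in\cV^\delta_p$ implies $y^{-\delta}f^*\in L^p(dz\,dy/y)$, and hence $\|f^*(y,\cdot)\|_{L^p(dz)}\lesssim y^\delta$.

\begin{lemma}\label{lem:transport}
Suppose that a vector-valued function $f$ satisfies
\[
\ell f+(2b+D)f=O(y^\alpha)f+F,
\]
where $b\ge0$ and $D$ is a constant nonnegative diagonal matrix. Put $|f|_j=\sum_{|I|\le j}|Z^If|$. Along each ray,
\begin{equation}\label{eq:ray}
|f|_j(t)\lesssim e^{-2bt}|f|_j(0)+\int_0^te^{-2b(t-t')}|F|_j(t')\,dt' .
\end{equation}
Suppose also that $Z^If|_{t=0}\in\cV^\delta_p$ for all $I$, and that $F\in\cY^{\delta,\beta}_p$.
\begin{enumerate}
\item If $\beta<b$, then $f\in\cY^{\delta,\beta}_p$.
\item If $\beta>b$, $p=\infty$, and $D=0$, then $f\in\cY_\infty^{\delta,b}$, and $e^{2bt}f$ converges along rays, locally uniformly.
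\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, the collection $(Z^If)_{|I|\le j}$ satisfies a system of the same form, with a larger $D$. Since $\int y^\alpha\,dt\lesssim1$ along rays, Gr\"onwall's inequality gives \eqref{eq:ray}.

By \eqref{eq:drift}, the past rays through the unit ball about $(u,v,z)$ stay a bounded distance from the line on which $u$ and $z$ are constant. Also $e^{-2t}=v/u$. Using larger balls on the right, we obtain
\[
|f|_j^*(u,v,z)\lesssim(v/u)^b\,\big(|f|_j|_{t=0}\big)^*(u,z)+\int_v^u(v/v')^b\,|F|_j^*(u,v',z)\,\frac{dv'}{v'} .
\]
Take the $L^p$ norm in $z$ and apply Young's inequality in $\log v$. This gives (1) and the bound in (2). In case (2), $\ell(e^{2bt}f)$ decays exponentially along rays, which gives the convergence.
\end{proof}

\section{Decay of the Weyl tensor}\label{sec:decay}

\subsection{The equations}
Use the null tetrad
\[
\tl=\tfrac1{\sqrt2}e^{-t}(\partial_t+\nu),\qquad\tn=\tfrac1{\sqrt2}e^{-t}(\partial_t-\nu),\qquad\tm=\tfrac1{\sqrt2}e^{-t}(e_1'+ie_2'),
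\]
where $\nu,e_1',e_2'$ is the $h$-orthonormalization of $\nu,Z_1,Z_2$. We use the formalism of Geroch, Held, and Penrose \cite{GHP}, as in \cite[\S4.12]{PR}, and write $\varrho$ for the convergence. Since $\tl$ is tangent to geodesics, $\kappa=0$. Normalize the Weyl scalars and the shear by
\[
\psi_j=e^{2t}\Psi_j,\qquad\varsigma=e^t\sigma .
\]
The $\psi_j$ are the components of $(E,B)$ in an $h$-orthonormal frame. Define
\begin{equation}\label{eq:P}
\cP=y^2v^3\,\Box\,v^{-3}=(y\partial_y+\partial_t)(y\partial_y-\partial_t-6)+y^2\Delta_z,
\end{equation}
where $\Box=4\partial_u\partial_v+\Delta_z$ is the flat wave operator.

\begin{lemma}\label{lem:eqs}
On $\cU$ we have $\psi_j,\varsigma=O(y^\alpha)$. With $\psi_{-1}=0$ and $1\le j\le4$,
\begin{align}
\ell\varsigma+2\varsigma&=O(y^\alpha)\varsigma+O(1)\psi_0,\label{eq:sigma}\\
\ell\psi_j+(6-j)\psi_j&=O(y^\alpha)\psi_j+O(1)Z^{\le1}\psi_{j-1}+O(y^\alpha)\psi_{j-2},\label{eq:psij}\\
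(\partial_t+y\partial_y)\psi_0&=(Z_1+iZ_2)\psi_1+O(y^\alpha)Z^{\le1}(\psi_0,\psi_1,\psi_2),\label{eq:in}\\
\cP\psi_0=F&:=O(y^\alpha)Z^{\le2}\psi_0+O(1)Z^{\le1}(\varsigma\psi_1)+O(1)\psi_1^2 .\label{eq:wave}
\end{align}
\end{lemma}

\begin{proof}
In vacuum with $\kappa=0$, the Ricci and Bianchi identities include
\begin{gather*}
(\tho-\varrho-\bar\varrho)\sigma=\Psi_0,\qquad\tho\tau=(\tau-\bar\tau')\varrho+(\bar\tau-\tau')\sigma+\Psi_1,\\
\eth\varrho=\eth'\sigma+(\varrho-\bar\varrho)\tau-\Psi_1,\\
(\tho-(5-j)\varrho)\Psi_j=(\eth'-j\tau')\Psi_{j-1}+(j-1)\sigma'\Psi_{j-2},\\
(\tho'-\varrho')\Psi_0=(\eth-4\tau)\Psi_1+3\sigma\Psi_2 .
\end{gather*}
On quantities of the type of $\Psi_1$ we have $[\tho,\eth]=\bar\varrho\,\eth+\sigma\eth'-\bar\tau'\tho+2\tau'\sigma-2\Psi_1$. On such quantities, therefore,
\begin{align*}
(\tho-4\varrho-\bar\varrho)&(\eth-4\tau)-(\eth-4\tau-\bar\tau')(\tho-4\varrho)\\
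&=[\tho,\eth]-\bar\varrho\,\eth+\bar\tau'\tho+4(\eth\varrho-\tho\tau+\tau\bar\varrho-\varrho\bar\tau')\\
&=\sigma\eth'+4(\eth'\sigma)+(6\tau'-4\bar\tau)\sigma-10\Psi_1 .
\end{align*}
Apply this to $\Psi_1$, and use
\[
(\tho-4\varrho-\bar\varrho)(\sigma\Psi_2)=\Psi_0\Psi_2+\sigma(\eth'\Psi_1-2\tau'\Psi_1+\sigma'\Psi_0).
\]
The result is the exact form of Teukolsky's equation (cf.\ \cite{SW,Teu}):
\begin{equation}\label{eq:teuk}
\mathcal T\Psi_0=3(\Psi_2+\sigma\sigma')\Psi_0+4(\eth'-\bar\tau)(\sigma\Psi_1)-10\Psi_1^2,
\end{equation}
where $\mathcal T=(\tho-4\varrho-\bar\varrho)(\tho'-\varrho')-(\eth-4\tau-\bar\tau')(\eth'-\tau')$.

By Proposition \ref{prop:gauss} and Lemma \ref{lem:rays}, $e^t$ times each tetrad vector or spin coefficient equals its value for $\bg_0$, up to $O(y^\alpha)$. It remains to compute the operators for $\bg_0$. Boost the model tetrad by $y/\sqrt2$, obtaining
\[
-v^2\partial_v,\qquad2\partial_u,\qquad\tfrac1{\sqrt2}v(\partial_{z^1}+i\partial_{z^2}).
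\]
For this tetrad the only nonzero spin coefficient is $\varrho=-v$. The boosted Weyl scalars are constant multiples of $y^{2-j}(v/u)\psi_j$, and the boosted shear is a constant multiple of $v\varsigma$.

The homogeneous solutions of the transport equations are $v^2$ for the shear and $v^{5-j}$ for $\Psi_j$. These correspond to $\varsigma\propto v$ and $\psi_j\propto v^{3-j/2}$ along rays. As $\ell_0v=-2v$, we get \eqref{eq:sigma} and \eqref{eq:psij}. The last Bianchi identity becomes $2u\partial_u\psi_0=(Z_1+iZ_2)\psi_1$, which gives \eqref{eq:in}. Finally, in the boosted tetrad,
\[
\mathcal T=2(-v^2\partial_v+5v)\partial_u-\tfrac12v^2\Delta_z=-\tfrac12v^7\,\Box\,v^{-5}.
\]
Undoing the boost gives $e^{4t}\mathcal Te^{-2t}=-\frac12\cP$ for $\bg_0$. Now \eqref{eq:wave} follows from \eqref{eq:teuk}.
\end{proof}

The form of \eqref{eq:teuk} is important. Although the background is known only up to $O(y^\alpha)$, the source $F$ contains no term linear in $\psi_1$ or $\psi_2$ with only such a coefficient. These components decay more slowly than $\psi_0$, and such a term would limit the range of $\delta$.

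\subsection{Kirchhoff's formula}
Put $T=(u-v)/2$ and $X=(u+v)/2$, so that $\Box=-\partial_T^2+\partial_X^2+\Delta_z$. On the initial slice, $X=y$ and $\partial_T=y^{-1}\partial_t$. The past light cone of $(u,v,z)$ is
\[
|z'-z|^2=(u-u')(v'-v).
\]
It meets the initial slice in a sphere $S$ of radius $T$, with outward normal $\partial_n$. On $S$ the height $y$ is uniformly distributed over $[v,u]$, and the level sets of $y$ are circles about $z$.

If $\cP f=F$, then $d=v^{-3}f$ equals $d_{\rm hom}+d_{\rm inh}$, where
\begin{align}
d_{\rm hom}&=\avg_S\big(d+T(\partial_nd+\partial_Td)\big),\label{eq:hom}\\
d_{\rm inh}&=-\frac14\iint_{v\le v'\le u'\le u}v'^{-3}\avg_{|z'-z|^2=(u-u')(v'-v)}F(u',v',z')\,\frac{du'}{u'}\frac{dv'}{v'} .\label{eq:inh}
\end{align}
Formula \eqref{eq:inh} is the retarded potential, written in the coordinates $(u,v,z)$.

\begin{lemma}\label{lem:kirch}
Suppose $\cP f=F$ on $\cU$, with $F\in\cY_p^{\delta,\beta}$ and $\delta>\beta$.
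\begin{enumerate}
\item If $\beta<3$ and $Z^If|_{t=0}\in\cV^\beta_p$ for all $I$, then $f\in\cY^\beta_p$.
\item If $\beta>3$ and $p=\infty$, then $d_{\rm inh}$ is bounded and extends continuously to $\{v=0,\ u>0\}$. Suppose also that on $t=0$ the function $d$ is bounded and $|Z^Id|\lesssim\omega(y)$ for all $|I|\ge1$, with $\omega$ a Dini modulus. Then $d$ extends continuously as well, and $f\in\cY^3_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Averaging over circles does not increase $L^p$ norms in $z$. Write $\|\cdot\|$ for that norm, and put $G=|f|_1|_{t=0}$. From \eqref{eq:hom} and \eqref{eq:inh},
\[
\|f(u,v,\cdot)\|\lesssim\int_{v/2}^\infty\Big(\frac vy\Big)^3\|G^*(y,\cdot)\|\frac{dy}y+\int_0^u\int_v^{u'}\Big(\frac v{v'}\Big)^3\|F(u',v',\cdot)\|\frac{dv'}{v'}\frac{du'}{u'} .
\]
For the undifferentiated term in \eqref{eq:hom}, we used $1/(u-v)\le2/y$ when $u\ge2v$, and the local supremum $G^*$ when $u<2v$. Since $\beta<3$, Young's inequality in $\log v$ applies with the weight $v^{-\beta}$. The $u'$ integral converges because it carries the factor $u'^{\,\delta-\beta}$. Hence
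\begin{equation}\label{eq:kirchest}
\sup_u\|v^{-\beta}\partial_t^jf\|_{L^p(dz\,dv/v)}<\infty
\end{equation}
for $j=0$. The same holds for every $j$, because $\partial_t$ commutes with $\cP$.

By \eqref{eq:P}, $\cP=\mathcal A-\partial_t^2-6\partial_t$, where $\mathcal A=Z_3^2-6Z_3+Z_1^2+Z_2^2$ is uniformly elliptic on hyperbolic space. So $\mathcal A^i\partial_t^jf$ is a combination of time derivatives of $f$ and $Z$-derivatives of $F$. Apply interior estimates for $\mathcal A^i$ on slices of constant $t$, and then Sobolev embedding in $t$. This bounds $(Z^If)^*(P)$ by the $L^1$ norms of finitely many $\partial_t^jf$ and $Z^JF$ on a fixed larger ball about $P$, intersected with $\{t\ge0\}$. Minkowski's inequality and \eqref{eq:kirchest} now give $f\in\cY_p^\beta$.

(2) The integrand in \eqref{eq:inh} is dominated by $u'^{\,\delta-\beta-1}v'^{\,\beta-4}$, which is integrable. This gives the first claim. In \eqref{eq:hom}, write $y=v+\vartheta(u-v)$ with $0\le\vartheta\le1$. Since $\omega(y)/y$ is nonincreasing, the derivative terms are dominated by $\omega(\vartheta(u-v))/\vartheta\le\omega(\vartheta)/\vartheta$. So $d_{\rm hom}$ is bounded, and it is continuous up to $v=0$ by dominated convergence. The same argument bounds every $\partial_t^jd$. The elliptic step in (1) then gives $f\in\cY^3_\infty$.
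\end{proof}

\subsection{Bootstrap}
\begin{proposition}\label{prop:decay}
Suppose $W\in\cV^\delta_p$ on $M$, with $1\le p\le\infty$ and $0<\delta<3$. Then
\begin{equation}\label{eq:decay}
\psi_j\in\cY_p^{\delta,\beta}\qquad\text{whenever }\beta\le\delta\text{ and }\beta<3-j/2 .
\end{equation}
If $W\in\cV^3_\infty$, then the source in \eqref{eq:wave} lies in $\cY_\infty^{\delta',\beta'}$ for some $\delta'>\beta'>3$.
\end{proposition}

\begin{proof}
By \eqref{eq:evol}, each $Z^I\psi_j|_{t=0}$ is a combination of spatial derivatives of $W$ with $O(1)$ coefficients. So it lies in $\cV^\delta_p\cap\cV^\alpha_\infty$. Let $\epsilon=\min(\alpha,1/4)$. We claim that for $0<\beta\le\delta$,
\begin{equation}\label{eq:gain}
\psi_0\in\cY_p^\beta\quad\Longrightarrow\quad F\in\cY_p^{\beta+\epsilon,\,\beta+\epsilon/2}.
\end{equation}
For the first term of $F$ this follows from \eqref{eq:Y}. For the others there are two cases.

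Suppose $\beta\le12/5$. Then Lemma \ref{lem:transport} and \eqref{eq:psij} give $\psi_1\in\cY_p^\beta$. Since $\varsigma,\psi_1=O(y^\alpha)$, the claim follows.

Suppose $\beta>12/5$. The same lemma gives $\psi_1\in\cY_p^{\beta,12/5}$. By \eqref{eq:Y},
\[
\psi_0\in\cY_p^{12/5}\subset\cY_\infty^{2/5,7/5}\subset\cY_\infty^{\epsilon,3/4}.
\]
Lemma \ref{lem:transport}, applied to \eqref{eq:sigma} and \eqref{eq:psij} with $p=\infty$, then gives $\varsigma,\psi_1\in\cY_\infty^{\epsilon,3/4}$. Thus $\varsigma\psi_1$ and $\psi_1^2$ lie in $\cY_p^{\beta+\epsilon,63/20}$. As $63/20>\beta+\epsilon/2$, this proves \eqref{eq:gain}.

Initially $\psi_0=O(y^\alpha)$, so $\psi_0\in\cY_p^\beta$ with $\beta=\min(\delta,\alpha/4)$. By \eqref{eq:gain} and Lemma \ref{lem:kirch}(1), we may replace $\beta$ by $\min(\delta,\beta+\epsilon/2)$. After at most $6/\epsilon+1$ steps, $\psi_0\in\cY^\delta_p$. Now \eqref{eq:decay} follows by applying Lemma \ref{lem:transport} to \eqref{eq:psij} for $j=1,\dots,4$ in turn.

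For the last statement, take $p=\infty$ and $\beta=\delta=3-\epsilon/4$ in \eqref{eq:gain}.
\end{proof}

\section{The conformal boundary}\label{sec:boundary}

Fix $c\in(0,s_0)$. In this section we consider rays with $s$ near $c$, and constants may depend on $c$.

\subsection{Parallel frames and coordinates}
Let $\tL=\partial_r=-\operatorname{grad}_{\bg}s$. Complete it to a null tetrad $(\tL,\tN,\tM)$ that is parallel along the rays and has $\tM=\tm$ at $t=0$. Then
\[
\tL=\lambda\tl,\qquad\tM=e^{i\vartheta}(\tm+\zeta\tl)
\]
for some functions $\lambda>0$, $\vartheta$, and $\zeta$.

\begin{lemma}\label{lem:frame}
\strut
\begin{enumerate}
\item The functions $(\lambda e^t)^{\pm1}$, $(re^{-2t})^{\pm1}$, $\vartheta$, and $\zeta$ are $O(1)$. All but possibly $\zeta$ converge along rays, locally uniformly. In particular the rays are complete and $x\approx v$.
\item The fields $x\partial_s$, $x\partial_\theta$, $x\partial_x$ are combinations of the $Z$'s with $O(1)$ coefficients.
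\item At fixed $s$ and $t$, the map $\theta\mapsto z$ is bi-Lipschitz, uniformly in $t$. For $Y$ tangent to the $\theta$ directions, $|\bg(Y,\tM)|\approx r|Y|$, where $|Y|$ is the coordinate length.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bg_0$ we have $\lambda\propto e^{-t}$ along rays and $\vartheta=\zeta=0$. The parallel transport equations therefore read
\[
\ell\log(\lambda e^t)=O(y^\alpha),\qquad\ell\vartheta=O(y^\alpha),\qquad\ell\zeta+\zeta=O(y^\alpha)\zeta+O(y^\alpha).
\]
The equation $\tL r=1$ reads $(\ell+2)(re^{-2t})=\sqrt2/(\lambda e^t)$. Now (1) follows from \eqref{eq:ray} and integration.

Let $Y$ be $\partial_s$ or $\partial_\theta$ in the coordinates $(s,\theta,t)$, so that $[\ell,Y]=0$. By \eqref{eq:comm}, the components $f$ of $e^{-t}Y$ in the frame $Z_1,Z_2,Z_3$ satisfy
\[
\ell f+\operatorname{diag}(0,0,1)f=O(y^\alpha)f .
\]
Hence $f=O(1)$. The corresponding coordinate field at fixed $r$ is $Y-(Yr/\ell r)\ell$, and $x\partial_x=-(r/\ell r)\ell$. Together with (1), this proves (2).

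For $Y=\partial_\theta$ we have $\partial z/\partial\theta=u\,(f^1,f^2)$. By the equation for $f$ and \eqref{eq:drift}, this matrix differs from its value at $t=0$ by $O(s^\alpha)$, with a constant independent of $c$. That initial value is close to a fixed invertible matrix when the chart is small. So $\theta\mapsto z$ is bi-Lipschitz and $|Y|_h\approx e^t$. Since $Y$ is orthogonal to $\tl$ and $\tn$, we get $|\bg(Y,\tM)|\approx e^{2t}\approx r$. Adding a multiple of $\ell$ to $Y$ does not change this product.
\end{proof}

Fix a small $x_1>0$. For a function of $(s,\theta,x)$ with $0<x\le x_1$, put $f^\sharp(\theta,x)=\sup_{|s-c|\le x}|f(s,\theta,x)|$. We write $f\in\cZ^\beta_p$ if
\[
x^{-\beta}\big((x\partial)^If\big)^\sharp\in L^p(d\theta\,dx/x)\qquad\text{for all }I,
\]
where $\partial$ ranges over $\partial_s,\partial_\theta,\partial_x$. By Lemma \ref{lem:frame}(2), the segments $|s-c|\le x$ have bounded length for $dt^2+\breve g$. With parts (1) and (3), and $u\approx c$, this shows that $\cY^{\delta,\beta}_p\subset\cZ^\beta_p$.

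The Weyl scalars in the tetrad $(x^{-1}\tL,x\tN,\tM)$ are
\begin{equation}\label{eq:Phi}
\Phi_j=x^{j-2}\hat\Psi_j=x^{j-2}(\lambda e^{i\vartheta})^{2-j}e^{-2t}\sum_{i\le j}\binom ji\bar\zeta^{\,j-i}\psi_i=x^{j/2}\sum_{i\le j}O(1)\psi_i .
\end{equation}
Suppose $W\in\cV^\delta_p$ with $\delta<3$. Then \eqref{eq:decay} applies to each $\psi_i$, $i\le j$, with $\beta=\delta-j/2$. It also applies with $(p,\delta)=(\infty,\alpha)$. Hence
\begin{equation}\label{eq:PhiZ}
\Phi_j\in\cZ^\delta_p\cap\cZ^\alpha_\infty,\qquad j=0,\dots,4 .
\end{equation}

\subsection{Recovering the metric}
\begin{lemma}\label{lem:ode}
If $f$ is smooth for $x>0$ and $\partial_x^2f\in\cZ_p^{\beta-2}$, then $\partial^If\in\cZ_p^{\beta-|I|}$ whenever $|I|>\beta$.
\end{lemma}

\begin{proof}
This is immediate if $\partial^I$ contains two $x$-derivatives. Otherwise differentiate Taylor's formula
\begin{equation}\label{eq:taylor}
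f(x)=f(x_1)+(x-x_1)\partial_xf(x_1)+\int_x^{x_1}(x'-x)\,\partial_x^2f(x')\,dx' .
\end{equation}
The interval $|s-c|\le x$ grows with $x$. So $(\partial^If)^\sharp\lesssim1+\int_x^{x_1}x'^{\,\beta-|I|}G\,dx'/x'$ for some $G\in L^p(d\theta\,dx/x)$. Apply Hardy's inequality. The $x\partial$ derivatives of $\partial^If$ are covered by larger multi-indices.
\end{proof}

Let $J$ be one of the coordinate fields $\partial_s,\partial_\theta$. Put $\chi=ds(J)\in\{0,1\}$, and write
\[
J=\chi\tN+x^{-1}\big(\bar U\tM+U\bar\tM+V\tL\big).
\]
Then $J$ is a Jacobi field along the rays. For any function $f$ we have $\partial_x^2(xf)=x^{-3}\partial_r^2f$. So in vacuum the Jacobi equation has the form
\begin{equation}\label{eq:jacobi}
\partial_x^2U=x^{-2}(\Phi_0*U+\Phi_1*\chi),\qquad\partial_x^2V=x^{-3}(\Phi_1*U+\Phi_2*\chi),
\end{equation}
where $*$ is real-bilinear with constant coefficients.

We first check that $U\in\cZ^0_\infty$. Apply $j$ derivatives in $(s,\theta)$ to \eqref{eq:taylor}, and use $\Phi_0,\Phi_1\in\cZ^\alpha_\infty$. The term with all derivatives on $U$ has the integrable kernel $x'^{\,\alpha-1}$. By induction on $j$, the other terms are $\lesssim x^{-j}$. Gr\"onwall's inequality gives the same bound for the derivative of $U$. Derivatives in $x$ then follow from \eqref{eq:jacobi}.

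Now \eqref{eq:PhiZ} gives $\partial_x^2U\in\cZ_p^{\delta-2}$ and $\partial_x^2V\in\cZ_p^{\delta-3}$. By Lemma \ref{lem:ode},
\begin{equation}\label{eq:UV}
\partial^IU,\ \partial^I(xV)\in\cZ_p^{\delta-|I|}\qquad\text{for }|I|>\delta .
\end{equation}
The case $(p,\delta)=(\infty,\alpha)$ holds locally uniformly in $c$. It shows that $U$ and $xV$ are locally of class $\cC^\alpha$. Lemma \ref{lem:ode} also gives $xV\in\cZ^\alpha_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Completeness was shown in Lemma \ref{lem:frame}. For two such coordinate fields $J,J'$,
\begin{equation}\label{eq:gbar}
\begin{gathered}
\bar\bg(J,J')=2\operatorname{Re}(U\bar U')-x(\chi V'+\chi'V),\\
\bar\bg(\partial_x,J)=\chi,\qquad\bar\bg(\partial_x,\partial_x)=0 .
\end{gathered}
\end{equation}
So $\bar\bg$ is locally of class $\cC^\alpha$. By Lemma \ref{lem:frame}(3), its $\theta\theta$ block is uniformly positive definite, so it is Lorentzian up to $x=0$. At $x=0$ the form $2\operatorname{Re}(U\bar U')$ has rank two. Hence $\scri$ is null, that is, $\bar\bg^{xx}=0$ there. This proves (1).

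We have $\bar\bg^{ss}=0$ and $\bar\bg^{sx}=1$. So a hypersurface $s=c+\varphi(x)$ is spacelike when $\varphi'>0$ and $\varphi'\bar\bg^{xx}<2$. Take $\varphi=x/2$ near $x=0$, and take $\varphi'$ small and positive away from $x=0$, so that $c+\varphi(1)<s_0$. The hypersurface meets $M$ along $\rho=c+\varphi(1)$. Join it to the part of $M$ inside that surface. Near the corner the union is the zero set of $\min(t,\,s-c-\varphi(x))$. A regularized minimum of these two time functions is again a time function, and its zero set defines $\Sigma_c$.

Let $\bar n$ and $\bar K$ be the future unit normal and second fundamental form of $\Sigma_c$ for $\bar\bg$. The data induced by $\bg$ satisfy
\begin{equation}\label{eq:induced}
x^2g=\bar\bg|_{\Sigma_c},\qquad x^2K=x\bar K-\bar n(x)\,\bar\bg|_{\Sigma_c}.
\end{equation}
At $x=0$ the conormal $ds-dx/2$ has squared length $-1$, so $\bar n(x)=-1$. There $|dx|^2$, computed on $\Sigma_c$, equals $\bar\bg^{xx}+\bar n(x)^2=1$. Also $x\bar K\in\cZ^\alpha_\infty$, because $\bar K$ is linear in $\partial\bar\bg$. This proves (2).

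The coordinate fields have coefficients $1$, $\chi$, $U$, $xV$ in the $\bar\bg$-null tetrad $(x^{-2}\tL,\tN,x^{-1}\tM)$. So the components of $E$ and $B$ on $\Sigma_c$, in the frame $x\partial$, are combinations of the $\Phi_j$ and $\bar\Phi_j$ with coefficients in $\cZ^0_\infty$. Near $\scri$ the slice $\Sigma_c$ lies in $\{|s-c|\le x\}$. Thus (3) follows from \eqref{eq:PhiZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
By Lemma \ref{lem:compat}, $W\in\cV^\delta_p$ with $\delta=m-1/p\in(0,3)$. For $|I|=m$, \eqref{eq:UV} says that $\partial^IU$, $\partial^I(xV)$, and all their $x\partial$ derivatives restrict to $L^p(d\theta\,dx)$ on $\Sigma_c$. So $U$ and $xV$ restrict to $\sH^{p;m}$, and their first spacetime derivatives restrict to $\sH^{p;m-1}$. By \eqref{eq:gbar} and the multiplication properties in \S\ref{sec:data}, $\bar\bg,\bar n\in\sH^{p;m}$ and $\bar K\in\sH^{p;m-1}$ on $\Sigma_c$. Then \eqref{eq:induced} shows that the induced data are of class $\sH^{p;m}$. They are compatible by Theorem \ref{thm:main}(3) and Lemma \ref{lem:compat}.
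\end{proof}

\section{Peeling}\label{sec:peeling}

\subsection{Dini continuous data}
\begin{proof}[Proof of Theorem \ref{thm:peel}(1)]
The hypothesis implies $W\in\cV^3_\infty$. By Proposition \ref{prop:decay}, $F\in\cY_\infty^{\delta',\beta'}$ with $\delta'>\beta'>3$. Replace $\omega$ by $\omega+y^\eta$, where $0<\eta\le\min(\alpha,\delta'-3)$. This is still a Dini modulus.

At $t=0$, the functions $y^{-3}\psi_j$ are combinations of the components of $\rho^{-1}E$ and $\rho^{-1}B$ with coefficients in $\cC^\alpha$. So they are bounded, and their spatial $Z$-derivatives of positive order are $\lesssim\omega(y)$. Let $d=v^{-3}\psi_0$. Since $(\partial_t+y\partial_y)v=0$, equation \eqref{eq:in} gives
\begin{equation}\label{eq:dt}
(\partial_t+y\partial_y)d=(Z_1+iZ_2)(y^{-3}\psi_1)+O(y^\alpha)\qquad\text{at }t=0 .
\end{equation}
Higher time derivatives are given by $\partial_t^2d=(Z_1^2+Z_2^2+Z_3^2)d-v^{-3}F$. Thus $|Z^Id|\lesssim\omega(y)$ at $t=0$ for all $|I|\ge1$.

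By Lemma \ref{lem:kirch}(2), $\psi_0\in\cY^3_\infty$ and $d$ is continuous up to $v=0$. By \eqref{eq:drift}, $d$ converges along rays, locally uniformly. Now apply Lemma \ref{lem:transport}(2) to \eqref{eq:psij} for $j=1,\dots,4$ in turn. We find that $\psi_j\in\cY_\infty^{3,3-j/2}$ and that $e^{(6-j)t}\psi_j$ converges.

Finally, $r^{5-j}\hat\Psi_j=x^{-3}\Phi_j$. In \eqref{eq:Phi}, the terms with $i<j$ contribute $O(x^{1/2})$ to this quantity. The term $i=j$ converges by Lemma \ref{lem:frame}(1). The functions $x^{-3}\Phi_j$ are the components of $x^{-1}$ times the Weyl tensor of $\bar\bg$ in the continuous tetrad $(x^{-2}\tL,\tN,x^{-1}\tM)$.
\end{proof}

\subsection{Failure of peeling}
The idea is to place incoming waves along a sphere tangent to $\partial M$, so that they all reach the same point of $\scri$. We view the ball as the half-space with metric $\breve g$, and take $\rho=y$ near the origin. Assume that $\omega$ is not Dini.

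\begin{proof}[Proof of Theorem \ref{thm:peel}(2)]
\emph{A single wave.} On transverse-traceless tensors, the linearization of $\Ric[g]+2g$ at $\breve g$ is $\mathcal L=-\frac12(\Delta_{\breve g}+2)$. Let $q\neq0$ be a constant trace-free symmetric tensor in the $z$ variables. Then
\[
\mathcal L\big(y^{-2}\phi(y)q\big)=-\tfrac12y^{-2}\,y\partial_y(y\partial_y-2)\phi\;q .
\]
Take compactly supported functions $\phi_0(y)\not\equiv0$ and $\chi(z)$, with $\int\chi=1$. Let $H_0$ be $y$ times the linearized Cotton--York tensor of $\phi_0\chi q$ at the Euclidean metric. Then $H_0$ is compactly supported and transverse-traceless for $\breve g$. Its integral over $z$ is a nonzero multiple of $y\phi_0'''$ times a rotation of $q$. Therefore $\int\mathcal LH_0\,dz\not\equiv0$.

Let $\psi_j^0$ be the components, in the model tetrad, of the Weyl field $(E,B)=(\mathcal LH_0,0)$. Define
\[
d^0=y^{-3}\psi^0_0,\qquad\dot d^0=-\partial_yd^0+(\partial_{z^1}+i\partial_{z^2})(y^{-3}\psi_1^0).
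\]
The function $f(y)=\int d^0\,dz$ is compactly supported and not identically zero. After a dilation we may assume $f'(1)\ne0$. Then
\begin{equation}\label{eq:J0}
J_0:=\int_{y=1}(-\partial_yd^0+\dot d^0)\,dz=-2f'(1)\ne0 .
\end{equation}

\emph{The data.} For $P'=(y',z')$, let $H_{P'}$ be the image of $H_0$ under the isometry $(y,z)\mapsto(y'y,\,z'+y'z)$. We will choose a small $\eta>0$, and then a small $u_*>0$. Set
\begin{gather*}
S_*=\{|z'|^2=y'(u_*-y'),\ 0<y'\le\eta u_*\},\\
H=\int_{S_*}\omega(y')\,y'\,H_{P'}\,dA(P'),
\end{gather*}
where $dA$ is Euclidean area. Only points $P'$ with $y'\approx y$, in a set of area $\lesssim y^2$, contribute to $H$ at height $y$. Hence $H$ is transverse-traceless and $|\nabla^jH|\lesssim\omega(y)y^3$, uniformly in $\eta$ and $u_*$. It is supported within distance $Cu_*$ of the origin. So $H\to0$ in $\cV^{5/2}_\infty$ as $u_*\to0$, and $\mathrm R[\breve g+H]+6=O(y^6)$.

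We seek $g=(1+w)^4(\breve g+H)$ with $\mathrm R[g]=-6$. The linearization in $w$ is $8(-\Delta_{\breve g}+3)$, which is an isomorphism on H\"older spaces of weight $5/2$ \cite{Lee}. The implicit function theorem and Schauder estimates give a solution $w\in\cV_\infty^{5/2}$, with bounds uniform in $u_*$. Then $(g,g)$ is $\frac12$-hyperboloidal vacuum data, with $B=0$ and $E=\Ric[g]+2g$.

The equation for $w$ gives $(\Delta_{\breve g}-3)w=O(y^5)$. So $\tilde w=y^{-3}w$ satisfies
\[
\partial_y^2\tilde w+5y^{-1}\partial_y\tilde w+\Delta_z\tilde w=O(1).
\]
This is Poisson's equation on $\mathbb R^6\times\mathbb R^2$, with $y$ the radius in $\mathbb R^6$. Since $|\tilde w|\lesssim y^{-1/2}$, the axis is removable, and $\tilde w$ is $C^1$. Interior estimates then give $|Z^I\tilde w|\lesssim y$ for $|I|\ge1$. The same argument applies in a second half-space chart around the remaining boundary point. Now
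\[
E=\mathcal LH-2\Hess_{\breve g}w-2(\Delta_{\breve g}w-4w)\breve g+O(y^5).
\]
Hence the components of $y^{-1}(E-\mathcal LH)$ are bounded, with $Z$-derivatives $\lesssim y$. Since $y\lesssim\omega(y)$, we conclude that $\rho^{-1}E\in\cC^\omega$.

\emph{The evolution.} Use $(y,z)$ itself as the chart. The sizes $a$ and $s_0$ depend only on bounds for $g-\breve g$ in $\cV_\infty^{1/2}$. These bounds are uniform, so we may take $u_*$ much smaller than $a$ and $s_0$.

Let $d=v^{-3}\psi_0$. By Proposition \ref{prop:decay} and Lemma \ref{lem:kirch}(2), $d_{\rm inh}$ is bounded. By \eqref{eq:dt}, the Cauchy data $(d,\partial_Td)$ split into two parts. The first is the superposition, with weight $\omega(y')y'^{-2}\,dA(P')$, of the pairs $(d^0,\,y'^{-1}\dot d^0)$ evaluated at $(y/y',(z-z')/y')$. The second is bounded in its first component and has first derivatives $\lesssim y^{-1/2}$, so it contributes a bounded amount to \eqref{eq:hom}. Therefore
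\begin{equation}\label{eq:dsum}
\begin{gathered}
d(u,v,z)=\frac1{4\pi T}\int_{S_*}\frac{\omega(y')}{y'}\,J(P')\,dA(P')+\text{bounded},\\
J(P')=\int_{S'}(\partial_nd^0+\dot d^0)\,dA .
\end{gathered}
\end{equation}
Here $S'$ is the sphere $S$ of \eqref{eq:hom}, translated by $-z'$ and dilated by $1/y'$.

Suppose that
\begin{equation}\label{eq:target}
|u-u_*|\le\eta u_*,\qquad|z|\le\eta\sqrt{u_*v}.
\end{equation}
We always have $|J|\lesssim1$. Also $J=0$ when $y'\le v/C$, since $S\subset\{y\ge v\}$. If $v/\eta\le y'\le\eta u_*$, then at $P'\in S_*$,
\[
\big|\,|z'-z|^2-(u-y')(y'-v)\big|\lesssim\eta u_*y' .
\]
So $S$ passes within distance $C\eta y'$ of $P'$. Thus $S'$ has radius $\gtrsim1/\eta$, passes within $C\eta$ of the point $(1,0)$, and has normal there within $C\sqrt\eta$ of $-\partial_y$. Hence $|J-J_0|\lesssim\sqrt\eta$. We fix $\eta$ so that $|J-J_0|\le|J_0|/2$.

On $S_*$ the measure $dA$ pushes forward to $\pi u_*\,dy'$. So \eqref{eq:J0} and \eqref{eq:dsum} give
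\[
|d(u,v,z)|\ge c_1\int_{v/\eta}^{\eta u_*}\omega(y')\frac{dy'}{y'}-C,
\]
with $c_1>0$. The right side tends to infinity as $v\to0$.

It remains to find a ray on which \eqref{eq:target} holds. By \eqref{eq:drift}, the ray starting at $(y,z)=(u_*,\theta)$ has $|z_\infty-\theta|\lesssim u_*^{3/2}$, and $z_\infty$ depends continuously on $\theta$. By Brouwer's theorem, some $\theta$ gives $z_\infty=0$. For small $u_*$, \eqref{eq:drift} shows that this ray satisfies \eqref{eq:target}. Along it $r^5|\hat\Psi_0|\approx|d|$, by \eqref{eq:Phi}. Hence $r^5|\hat\Psi_0|\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AILS} P.~T. Allen, J. Isenberg, J.~M. Lee, and I. Stavrov Allen, \emph{The shear-free condition and constant-mean-curvature hyperboloidal initial data}, Classical Quantum Gravity 33 (2016), 115015.

\bibitem{ALM} P.~T. Allen, J.~M. Lee, and D. Maxwell, \emph{Sobolev-class asymptotically hyperbolic manifolds and the Yamabe problem}, arXiv:2206.12854.

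\bibitem{AC} L. Andersson and P.~T. Chru\'sciel, \emph{On ``hyperboloidal'' Cauchy data for vacuum Einstein equations and obstructions to smoothness of Scri}, Comm. Math. Phys. 161 (1994), 533--568.

\bibitem{ACF} L. Andersson, P.~T. Chru\'sciel, and H. Friedrich, \emph{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. 149 (1992), 587--612.

\bibitem{AM} L. Andersson and V. Moncrief, \emph{Future complete vacuum spacetimes}, in The Einstein equations and the large scale behavior of gravitational fields, Birkh\"auser, 2004, 299--330.

\bibitem{Chern} S.-S. Chern, \emph{An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. 6 (1955), 771--782.

\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.

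\bibitem{Chr} P.~T. Chru\'sciel, \emph{On solutions of the vacuum Einstein equation in the radiation regime}, arXiv:gr-qc/0210092.

\bibitem{CL} P.~T. Chru\'sciel and O. Lengard, \emph{Radiation fields}, Bull. Soc. Math. France 133 (2005), 1--72.

\bibitem{F83} H. Friedrich, \emph{Cauchy problems for the conformal vacuum field equations in general relativity}, Comm. Math. Phys. 91 (1983), 445--472.

\bibitem{F86} H. Friedrich, \emph{On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure}, Comm. Math. Phys. 107 (1986), 587--609.

\bibitem{F18} H. Friedrich, \emph{Peeling or not peeling---is that the question?}, arXiv:1709.07709.

\bibitem{GHP} R. Geroch, A. Held, and R. Penrose, \emph{A space-time calculus based on pairs of null directions}, J. Math. Phys. 14 (1973), 874--881.

\bibitem{HV} P. Hintz and A. Vasy, \emph{Microlocal analysis near null infinity in asymptotically flat spacetimes}, arXiv:2302.14613.

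\bibitem{KN} S. Klainerman and F. Nicol\`o, \emph{Peeling properties of asymptotically flat solutions to the Einstein vacuum equations}, Classical Quantum Gravity 20 (2003), 3215--3257.

\bibitem{Lee} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no.~864.

\bibitem{LOW} J. Luk, S.-J. Oh, and C. Warnick, \emph{Stability of the Minkowski spacetime in Newman--Unti gauge}, arXiv:2606.31090.

\bibitem{MN} L. Mason and J.-P. Nicolas, \emph{Regularity at space-like and null infinity}, arXiv:gr-qc/0701049.

\bibitem{NU} E.~T. Newman and T.~W.~J. Unti, \emph{Behavior of asymptotically flat empty spaces}, J. Math. Phys. 3 (1962), 891--901.

\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and space-time}, Vol.~1, Cambridge University Press, 1984.

\bibitem{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

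\bibitem{SW} J.~M. Stewart and M. Walker, \emph{Perturbations of space-times in general relativity}, Proc. Roy. Soc. London Ser. A 341 (1974), 49--74.

\bibitem{Teu} S.~A. Teukolsky, \emph{Perturbations of a rotating black hole. I}, Astrophys. J. 185 (1973), 635--647.

\bibitem{WY} J. Wang and W. Yuan, \emph{Global stability of the open Milne spacetime}, arXiv:2307.04405.

\end{thebibliography}

\end{document}
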